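# $\mathcal{PT}$ Symmetry and Nonperturbative Renormalisation of the $\phi^2(i\phi)^\epsilon$ Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $D\ge2$ dimensions the $\mathcal{PT}$-symmetric theory $g\phi^2(i\phi)^\epsilon$ appears to be noninteracting at each order in $\epsilon$, and it has been unclear whether any renormalisation avoids this. We answer the question for $D=2,3$ and all $0<\epsilon<1$, without expanding in $\epsilon$ or $g$. The lattice theory is a limit of repulsive gases at negative activity, which gives a zero-free region, sign rules and tree bounds. At fixed $g$ and finite one-point function the continuum limit is free, and we find the exact rate at which each connected Green's function vanishes. This part also holds in higher dimensions if $(D-2)\epsilon<2$. For $D=2,3$ a different renormalisation gives an interacting, Euclidean invariant, infinite-volume limit at every value of the renormalised coupling. The limit does not depend on $\epsilon$, and it can be reached at fixed $g$ with only a mass counterterm and a linear counterterm.

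## 1. Introduction

The Hamiltonians $p^2+x^2(ix)^\epsilon$ are not Hermitian, yet their spectra are real for $\epsilon\ge0$ [1, 2]. Their counterpart in $D$-dimensional Euclidean field theory [3] is

$$\mathcal L=\tfrac12(\nabla\phi)^2+\tfrac12\mu^2\phi^2+\tfrac12 g\phi^2(i\phi)^\epsilon+iv\phi ,\tag{1}$$

where $\mu^2$ and $v$ are real counterterms and the reference mass is set to 1.

Bender, Felski, Klevansky and Sarkar [4, 5] renormalised (1) to second order in $\epsilon$. They found that the connected Green's functions $G_n$ with $n\ge3$ vanish as $D\to2$, and they left open whether a noninteracting theory can be avoided. Branchina, Chiavetta and Contino [6] argued that the same vanishing occurs at every finite order for $D\ge2$. Their resummations recovered only low orders of the weak-coupling series. Ai, Alexandre and Sarkar [7] used the local potential approximation and found one-loop renormalisability only for integer $\epsilon$. Each of these studies rests on an expansion or a truncation.

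Here the theory is defined by its lattice path integral, with $0<\epsilon<1$. We prove three results:

1. The partition function has a zero-free half-plane, and the connected Green's functions have fixed signs and are bounded by tree diagrams (Section 2).
2. At fixed $g$ and bounded $G_1$, the function $G_n$ vanishes exactly as $\Delta(0)^{-(1-\epsilon)(n-2)/2}$, where $\Delta(0)$ is the self-loop (Section 4).
3. For $D=2,3$ there is an interacting continuum limit, which solves the Dyson–Schwinger equation of the $i\phi^3$ theory (Section 5).

Several ideas come from earlier work. Repulsive gases at negative activity are known to be related to Fisher's $i\phi^3$ theory [8] through the sine-Gordon transformation [9]. Brydges, Fröhlich and Sokal [10] constructed $\phi^4$ theories by combining Dyson–Schwinger equations, correlation inequalities and a continuity argument. Tree bounds are familiar from percolation [11], and identities like (9) below are used for repulsive gases in [12]. That a Gaussian average of the bare potential fixes the limiting coupling is the principle of weak universality [13, 14].

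## 2. The lattice theory as a repulsive gas

### 2.1 Definitions

We use a periodic lattice of spacing $h$ and side $L\ge1$. We write $\int dx=h^D\sum_x$ and $(f,k)=\int fk$, and $\delta_x$ is the lattice delta function. The kernel of $(-\nabla^2+m^2)^{-1}$ is $\Delta_m$. It is positive, it decreases with $m$, and $\int\Delta_m=m^{-2}$. The letter $K$ denotes constants that may change from line to line.

Let $g>0$ and put

$$Z[f]=\int\prod_x d\phi(x)\,\exp\Big(-\int dx\,(\mathcal L+if\phi)\Big).\tag{2}$$

As in [4], $(i\phi)^\epsilon$ is the principal branch. The real part of the interaction is then $\frac12g\cos(\pi\epsilon/2)|\phi|^{2+\epsilon}$. So (2) converges on the real axis for every real $\mu^2$ and is entire in $f$. By $\mathcal{PT}$ symmetry it is real for real $f$. Shifting every contour to $\mathrm{Im}\,\phi=-c$ gives

$$|Z[f]|\le K_c\exp\Big(-c\int(v+f)\Big)\tag{3}$$

for every $c>0$, with $K_c$ independent of the real quantities $v$ and $f$.

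Put $z=i\phi$. Wherever $Z\neq0$, define

$$Y_f(x)=\langle z(x)\rangle_f,\qquad S_n^f(x_1,\dots,x_n)=(-1)^{n+1}\frac{\delta^n\ln Z[f]}{\delta f(x_1)\cdots\delta f(x_n)}\quad(n\ge2).\tag{4}$$

We drop the label $f$ when $f=0$, so that $G_1=-iY$ and $G_n=-(-i)^nS_n$. A function in place of a point means that the variable is integrated against that function.

For $\mathrm{Re}\,z\ge0$ the interaction is

$$-\tfrac12gz^{2+\epsilon}=\int_0^\infty\big(e^{-tz}-1+tz-\tfrac12t^2z^2\big)\,d\alpha,\qquad d\alpha=\kappa\,t^{-3-\epsilon}dt,\qquad \kappa=\frac{g\epsilon(1+\epsilon)(2+\epsilon)}{2\Gamma(1-\epsilon)}.\tag{5}$$

Indeed, the two sides have equal third derivatives, and both vanish at $z=0$ together with their first two derivatives. Everything below rests on the positivity of $d\alpha$.

Let $p_f(t,x)=\langle e^{-tz(x)}\rangle_f=Z[f+t\delta_x]/Z[f]$. Integration by parts in $\phi(x)$ gives the Dyson–Schwinger equation

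$$(-\nabla^2+\mu^2)Y_f(x)+\int t\,\big[p_f(t,x)-1+tY_f(x)\big]\,d\alpha=v+f(x).\tag{6}$$

The bound $\int t|e^{-tz}-1+tz|\,d\alpha\le K|z|^{1+\epsilon}$ justifies the exchange of integrals, here and when (6) is differentiated in $f$.

### 2.2 Zeros and signs

**Theorem 1.** *For each lattice, each $g>0$ and each real $\mu^2$ there is $v_c\in[-\infty,0]$ with the following properties.*

*(a) $Z[f]\ne0$ if $\mathrm{Re}\,(v+f(x))>v_c$ for all $x$.*

*(b) If such an $f$ is real, then $Z[f]>0$ and $S_n^f\ge0$ for all $n\ge2$.*

*(c) The map $v\mapsto Y$ is an increasing bijection from $(v_c,\infty)$ to $\mathbb R$.*

*Proof.* Restrict $d\alpha$ to $t\ge a$, and call the resulting partition function $Z_a$. Take $a$ so small that $N^2=\mu^2+\int_a^\infty t^2d\alpha>0$. The real part of the integrand in (5) is $\cos t\phi-1+\frac12t^2\phi^2\ge0$, so the real part of the action increases as $a\downarrow0$. By dominated convergence, $Z_a\to Z$ locally uniformly in complex $f$.

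Put $j=v+f+\int_a^\infty t\,d\alpha$. Expand in the bounded term $\int_a^\infty e^{-tz}d\alpha$ and do the Gaussian integral. Up to a positive constant,

$$Z_a=e^{-\frac12(j,\Delta_N*j)}\sum_{n\ge0}\frac{(-1)^n}{n!}\int\prod_{k=1}^n dx_k\,d\alpha(t_k)\,e^{-t_k(\Delta_N*j)(x_k)-\frac12t_k^2\Delta_N(0)}\prod_{k<l}e^{-t_kt_l\Delta_N(x_k-x_l)}.\tag{7}$$

This is a gas at negative activity whose pair factors lie in $[0,1]$. For such factors the Ursell functions obey $0\le(-1)^{n-1}\Theta_n\le n^{n-2}$ [15]. For large $v$ the total activity is less than $1/e$, so the Mayer series converges and all its terms are nonpositive. Hence

$$\ln Z_a=\text{const}-\tfrac12(j,\Delta_N*j)-\int e^{-(j,\xi)}\,\Pi(d\xi),\tag{8}$$

where $\Pi$ is a positive measure on the nonnegative functions $\xi=\sum_kt_k\Delta_N(x_k-\cdot)$.

At $f=0$ the last term is a Laplace transform in $v$. Let $v_a$ be its abscissa of convergence. A finite abscissa of the Laplace transform of a positive measure is a singular point [16]. Since $Z_a$ is entire, $v_a$ is a zero of $Z_a$ whenever it is finite. By analytic continuation, (8) holds for $\mathrm{Re}\,(v+f)>v_a$. This gives (a) and (b) for $Z_a$, with $v_a$ in place of $v_c$.

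Suppose that $v_a>0$. In the truncated theory $Y\to-\infty$ as $v\downarrow v_a$, and (8) shows that $Y\to+\infty$ as $v\to\infty$. So $Y=0$ at some $v>0$. Since $S_2^f\ge0$, the function $\ln p(t)$ is concave, and therefore $p(t)\le e^{-tY}=1$. Equation (6), with the truncated measure, then gives $v\le0$. This contradiction shows that $v_a\le0$.

Choose a sequence $a\downarrow0$ along which $v_a\to v_c\in[-\infty,0]$. As $Z$ is not identically zero, Hurwitz's theorem gives (a). Statement (b) passes to the limit, and $v_c$ is a zero of $Z$ if it is finite.

By (b), $Y$ is nondecreasing and concave in $v$. By (3) it is unbounded above. It tends to $-\infty$ as $v\downarrow v_c$, because of the zero if $v_c$ is finite and by concavity otherwise. This proves (c). ∎

### 2.3 Tree bounds

From now on $v>v_c$, and all sources and test functions are nonnegative. The derivative of $S_n^f$ with respect to $f$ is $-S_{n+1}^f$, so each $S_n^f$ decreases as $f$ increases. Moreover

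$$p_f(t,x)=\exp\Big(-\int_0^tY_{f+s\delta_x}(x)\,ds\Big)\tag{9}$$

is log-concave in $t$. At $f=0$ it is independent of $x$, and we define

$$M^2=\mu^2+\int t^2\big(1-p(t)\big)\,d\alpha,\qquad \Lambda_k=\int t^kp(t)\,d\alpha\quad(k\ge3).\tag{10}$$

By (3), these quantities are finite and continuous in $v$.

Differentiate (6) in the directions $k_1,\dots,k_n$, using (9). The result is

$$(-\nabla^2+\mu^2)S^f_{n+1}+\int\Big[t^2S^f_{n+1}-t\,p_f\sum_\pi\prod_{I\in\pi}\Phi_I^f\Big]d\alpha=\delta_{n1}k_1(x).\tag{11}$$

Here $S^f_{n+1}=S^f_{n+1}(x,k_1,\dots,k_n)$, the sum runs over partitions $\pi$ of $[n]=\{1,\dots,n\}$, and

$$\Phi^f_I=\int_0^tS_{|I|+1}^{f+s\delta_x}(x,k_I)\,ds\ge0.$$

Monotonicity in the source gives

$$0\le tS^f_{|I|+1}(x,k_I)-\Phi^f_I\le\tfrac12t^2S_{|I|+2}(x,x,k_I).\tag{12}$$

At $f=0$, equation (11) can be rearranged as

$$(-\nabla^2+M^2)S_{n+1}=\delta_{n1}k_1+\sum_{|\pi|\ge2}\int tp\prod_{I\in\pi}\Phi_I\,d\alpha-\int tp\,\big[tS_{n+1}-\Phi_{[n]}\big]\,d\alpha .\tag{13}$$

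If $M^2>0$, then (12) and (13) give

$$S_2\le\Delta_M,\qquad S_{n+1}(\cdot,k_{[n]})\le\Delta_M*\sum_{|\pi|\ge2}\Lambda_{|\pi|+1}\prod_{I\in\pi}S_{|I|+1}(\cdot,k_I)\quad(n\ge2).\tag{14}$$

By induction, **$S_n$ is at most the sum of all tree diagrams with $n$ labelled legs, propagators $\Delta_M$ and $k$-valent vertices $\Lambda_k$, $k\ge3$.**

We also need the case $n=1$ with a source. Put $U_f=Y_f-Y$. By (9) and monotonicity, $p_f=p\,e^{-\chi}$ with $0\le\chi\le tU_f(x)$. Thus (11) reads

$$(-\nabla_x^2+M^2)S_2^f(x,x')=\delta_{x'}(x)-E_f(x,x'),\qquad E_f=\int\big[t^2(p-p_f)S_2^f+tp_f(tS_2^f-\Phi^f)\big]d\alpha,$$

and (12) gives

$$0\le E_f(x,x')\le\Lambda_3U_f(x)S_2(x,x')+\tfrac12\Lambda_3S_3(x,x,x').\tag{15}$$

Taking $f=0$ and using (14), we obtain for $M^2>0$

$$\Delta_M-\tfrac12\Lambda_3^2\|\Delta_M\|_2^4\le S_2\le\Delta_M.\tag{16}$$

## 3. Mass and linear counterterms

Fix $m>0$ and let $\sigma^2=\Delta_m(0)$. Given a real number $u$, put $\bar p(t)=e^{-tu-\sigma^2t^2/2}$. Our renormalisation conditions are

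$$\mu^2=m^2-\int t^2(1-\bar p)\,d\alpha,\qquad G_1=-iu.\tag{17}$$

By Theorem 1(c), the second condition fixes a unique $v>v_c$. We define the effective coupling

$$\lambda_h=\int t^3\bar p\,d\alpha=\kappa\int_0^\infty t^{-\epsilon}e^{-tu-\sigma^2t^2/2}\,dt.\tag{18}$$

For $u=0$ these formulas become

$$m^2=\mu^2+\frac\kappa\epsilon\,\Gamma\big(1-\tfrac\epsilon2\big)\Big(\frac{\sigma^2}2\Big)^{\epsilon/2},\qquad \lambda_h=\frac\kappa2\,\Gamma\big(\tfrac{1-\epsilon}2\big)\Big(\frac{\sigma^2}2\Big)^{(\epsilon-1)/2}.\tag{19}$$

The first expands as $m^2=\mu^2+g+\frac12g\epsilon\,[3-\gamma+\ln(\sigma^2/2)]+O(\epsilon^2)$. This agrees with the renormalised mass found in [4].

### 3.1 Two scaling regimes

All limits are taken along an arbitrary sequence of lattices with $h\to0$ and $L\to\infty$. We consider two regimes.

- **Regime I.** $D\ge2$ and $(D-2)\epsilon<2$. The coupling $g$ is fixed and $u$ is bounded, so that $\lambda_h\asymp\sigma^{\epsilon-1}$. For $D\le4$ this covers all $0<\epsilon<1$.
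- **Regime II.** $D=2$ or $3$. Both $g$ and $u$ may depend on $h$, with $|u|\le\sigma^{3/2}$ and $\lambda_h\to\lambda\in(0,\infty)$.

Put $B=\int\Delta_{m/2}^2$ and $B_3=\int\Delta_{m/2}^3$, and let $C$ be the continuum propagator of mass $m$. We use the following standard consequences of the Fourier representation of $\Delta_m$.

- We have $\sigma^2\asymp\ln(1/h)$ for $D=2$ and $\sigma^2\asymp h^{2-D}$ for $D\ge3$.
- $B$ is $O(1)$ for $D\le3$, $O(\ln(1/h))$ for $D=4$, and $O(h^{4-D})$ for $D\ge5$.
- Always $B_3\le4\sigma^2B$. For $D\le3$ the Hausdorff–Young inequality bounds $\int\Delta_{m/2}^{11/4}$, so that $B_3\le K\sigma^{1/2}$.
- If $M\to m$, then $\Delta_M\,dx\to C\,dx$ weakly, with convergent total mass. For $D\le3$ the piecewise constant extension of $\Delta_M$ converges to $C$ in $L^1$ and $L^2$.

Let $\psi(t)=\lambda_h^2B^2t^2+\frac13\lambda_hB_3t^3$. In each regime there are $\delta>0$ and a scale $t_0\to0$ such that

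$$\sigma t_0\ge\sigma^\delta,\qquad |u|=o(\sigma^2t_0),\qquad Bt_0^2\to0,\qquad (1+\lambda_h/t_0)\,\psi(t_0)\to0.\tag{20}$$

In Regime II take $t_0=\sigma^{-1/3}$, which gives $\psi(t_0)/t_0\le K\sigma^{-1/6}$.

In Regime I the estimates above give $\beta:=\lambda_h^2B\le\sigma^{-c}$ for some $c>0$ and small $h$. For example, $\beta=O(h^{2-(D-2)\epsilon})$ when $D\ge5$. Take $t_0=\sigma^{\delta-1}$ with $0<\delta<\min(\epsilon,c/2)$. Then $t_0=o(\lambda_h)$, $Bt_0^2\le\beta$, and $\lambda_h\psi(t_0)/t_0\le\beta^2+K\beta\sigma^{2\delta}\to0$.

### 3.2 Control of the exact vertices

**Lemma 1.** *In both regimes $M^2\to m^2$, $\Lambda_3/\lambda_h\to1$, and $\Lambda_k\le K_k\lambda_ht_0^{k-3}$.*

*Proof.* Keep $\mu^2$ as in (17), let $v$ vary, and put $b=Y-u$. Since $p\le e^{-tY}$, we have $b\to\infty$, $M^2\to\infty$ and $\Lambda_3\to0$ as $v\to\infty$. Let $v_*$ be the smallest value such that

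$$b\ge0,\qquad M^2\ge m^2/4,\qquad\Lambda_3\le2\lambda_h$$

hold on $[v_*,\infty)$. At $v_*$ at least one of the three is an equality. We work at $v=v_*$ and show that, for small $h$, it is the first.

By (9),

$$\ln\frac{p}{\bar p}=-tb+\int_0^t(t-s)\big[\sigma^2-S_2^{s\delta_0}(0,0)\big]\,ds.$$

By (14), (16) and monotonicity,

$$0\le\Delta_M(0)-S_2^{s\delta_0}(0,0)\le2\lambda_h^2B^2+2s\lambda_hB_3.$$

Therefore

$$0\le\ln\frac p{\bar p}+tb-\tfrac12t^2\big[\sigma^2-\Delta_M(0)\big]\le\psi(t).\tag{21}$$

We shall also use the identities

$$\sigma^2-\Delta_M(0)=(M^2-m^2)\,(\Delta_M*\Delta_m)(0),\qquad M^2-m^2=\int t^2(\bar p-p)\,d\alpha,\tag{22}$$

in which $0\le(\Delta_M*\Delta_m)(0)\le B$.

If $M>m$, then (21) gives $p\ge\bar p\,e^{-tb}$, and (22) gives $M^2-m^2\le\lambda_hb$. This last inequality is trivial if $M\le m$. In either case $\sigma^2-\Delta_M(0)\le B\lambda_hb$. Now $\lambda_hBt_0\to0$ by (20), so the terms containing $b$ in (21) have a favourable sign for $t\le t_0$, and

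$$p(t)\le\bar p(t)\,e^{\psi(t)}\qquad(t\le t_0).\tag{23}$$

For $t\ge t_0$, log-concavity and (20) give $\ln p(t)\le(t/t_0)\ln p(t_0)\le-\frac14\sigma^2t_0t$. The same bound holds for $\bar p$. Restricting (18) to $t\le\sigma^{-2}$ shows that $\kappa\le K\sigma^2\lambda_h$. Hence

$$\int_{t_0}^\infty t^k(p+\bar p)\,d\alpha\le K_k\lambda_h\exp(-\sigma^{2\delta}/8)\qquad(k\ge2).\tag{24}$$

Equations (23) and (24) give $\Lambda_3\le(1+o(1))\lambda_h$ and the stated bound on $\Lambda_k$. Since $\psi(t)/t$ is increasing, they also give

$$M^2-m^2\ge-2\lambda_h\psi(t_0)/t_0-o(1)=-o(1).$$

So the second and third constraints are strict, and $b=0$. Thus $v_*$ is the counterterm prescribed by (17).

The inequality $M^2-m^2\le\lambda_hb$ now gives $M\le m$, so $M\to m$. Finally, (21) and (22) give $p\ge\bar p\exp(-\frac12Bm^2t^2)$. With (20) and (24), this yields $\Lambda_3\ge(1-o(1))\lambda_h$. ∎

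## 4. Green's functions at fixed coupling and finite $G_1$

Let $T_2=C$. For $n\ge3$ let $T_n$ be the sum of the continuum tree diagrams with $n$ labelled legs, propagators $C$ and cubic vertices of unit weight. Convergence of Green's functions always means convergence after smearing with continuous functions of compact support.

**Theorem 2.** *In Regime I, for every $n\ge2$,*

$$\lambda_h^{2-n}\,G_n\longrightarrow-(-i)^n\,T_n.$$

*The continuum limit is therefore the free field of mass $m$, and $G_n$ is of exact order $\sigma^{-(1-\epsilon)(n-2)}$.*

*Proof.* Since $t_0=o(\lambda_h)$, Lemma 1 gives $\Lambda_k=o(\lambda_h^{k-2})$ for $k\ge4$. In a tree with $n$ legs, the numbers $k-2$ attached to the vertices add up to $n-2$. The tree bound therefore gives, uniformly in $x$,

$$S_{n+1}(x,k_{[n]})\le K\lambda_h^{n-1},\qquad S_{n+2}(x,x,k_{[n]})\le KB\lambda_h^{n}.$$

For the second bound, note that the path joining the two legs at $x$ has at least two propagators. It contributes at most $KB$, while the side branches are bounded.

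Insert these bounds in (13), using (12).

- The last term is at most $KB\lambda_h^{n+1}=K\beta\lambda_h^{n-1}$.
- Partitions with three or more blocks contribute $o(\lambda_h^{n-1})$.
- In a partition with two blocks, replacing each $\Phi_I$ by $tS_{|I|+1}$ costs at most $K\Lambda_4B\lambda_h^{n-1}\le K\beta\lambda_h^{n-1}$.

Hence, uniformly in $x$,

$$(-\nabla^2+M^2)S_{n+1}=\delta_{n1}k_1+\Lambda_3\sum_{\pi=\{I,J\}}S_{|I|+1}S_{|J|+1}+o(\lambda_h^{n-1}).$$

After division by $\lambda_h^{n-1}$, this is asymptotically the recursion that generates the $T_n$. Induction on $n$ gives $\lambda_h^{1-n}S_{n+1}(x,k_{[n]})\to T_{n+1}(x,k_{[n]})$, boundedly and locally uniformly in $x$. ∎

For comparison, the one-vertex diagram with all self-loops summed has, at $u=0$, the coefficient

$$\int t^n\bar p\,d\alpha=\frac\kappa2\,\Gamma\big(\tfrac{n-2-\epsilon}2\big)\Big(\frac{\sigma^2}2\Big)^{1+(\epsilon-n)/2}.$$

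To first order in $\epsilon$ this is $\frac12g\epsilon\,\Gamma(\frac n2-1)(\sigma^2/2)^{1-n/2}$, as in [3, 4]. For $n\ge4$ it is smaller than the true $G_n$ by a factor $\sigma^{-\epsilon(n-3)}$, because the cubic trees dominate.

## 5. The interacting continuum limit

Let $\mathcal F$ be the set of nonnegative continuous functions of compact support on $\mathbb R^D$, with the supremum norm.

**Theorem 3.** *Let $D=2$ or $3$, let $0<\epsilon<1$, and let $m,\lambda>0$ be arbitrary. In Regime II every $G_n$ with $n\ge2$ converges. The limits have the following properties.*

*(a) They depend only on $D$, $m$ and $\lambda$, and they are Euclidean invariant.*

*(b) They satisfy $0\le S_n\le\lambda^{n-2}T_n$, and so they cluster exponentially.*

*(c) For every $n\ge2$ and every nonzero $f\in\mathcal F$, $S_n(f,\dots,f)>0$.*

We first show that every limit point solves a cubic Dyson–Schwinger equation. We then show that this equation has only one admissible solution.

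### 5.1 Emergence of the cubic equation

For $f\in\mathcal F$ put $R_f=S_2-S_2^f$. By monotonicity and (14),

$$0\le U_f\le\Delta_M*f,\qquad 0\le R_f(x,x')\le S_3(x,x',f)\le K\|f\|_\infty.$$

Subtracting from (6) the same equation at $f=0$ gives

$$(-\nabla^2+M^2)U_f+\int tp\,\big[e^{-\chi}-1+tU_f\big]\,d\alpha=f.\tag{25}$$

Here $\chi=\int_0^t\theta(s)\,ds$, with $\theta(s)=Y_{f+s\delta_x}(x)-Y_{s\delta_x}(x)$. This function satisfies

$$\theta(0)=U_f(x),\qquad\theta'(0)=-R_f(x,x),\qquad0\le\theta''\le S_4(x,x,x,f).$$

The tree bound gives $S_4(x,x,x,f)\le K_f(\Lambda_4B_3+\Lambda_3^2B^2)$. Using $0\le\chi\le tU_f$ and $0\le tU_f-\chi\le\frac12t^2R_f(x,x)$, we obtain

$$\Big|e^{-\chi}-1+tU_f-\tfrac12t^2\big[U_f^2+R_f(x,x)\big]\Big|\le K_f\,t^3(1+\Lambda_4B_3).$$

The resulting error in (25) is at most $K_f(\Lambda_4+\Lambda_4^2B_3)$, which is $O(\sigma^{-1/6})$ by Lemma 1. Thus, uniformly in $x$,

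$$(-\nabla^2+M^2)U_f+\tfrac12\Lambda_3\big[U_f^2+R_f(x,x)\big]=f+o(1).\tag{26}$$

The bracket equals $\langle(z-Y)^2\rangle_f-\langle(z-Y)^2\rangle_0$. So (26) is the Dyson–Schwinger equation for a Wick-ordered interaction $\frac{i\lambda}6\phi^3$ in the shifted field $\phi-G_1$.

By (26), $U_f$ is the convolution of $\Delta_M$ with a uniformly bounded function. Since $\Delta_M\to C$ in $L^1$, it is asymptotically equicontinuous in $x$. Also $|U_f-U_{f'}|\le M^{-2}\|f-f'\|_\infty$, and $\mathcal F$ is separable. Every sequence therefore has a subsequence along which $U_f$ converges locally uniformly for all $f\in\mathcal F$. Any such limit is continuous in $(f,x)$. Because $R_f\ge0$, it satisfies

$$U_f\ge0,\qquad U_f+\tfrac12\lambda\,C*U_f^2\le C*f.\tag{27}$$

### 5.2 Point splitting

To obtain a closed equation for $U$ we separate the two points in $R_f(x,x)$. Since $R_f=\Delta_M*(E_f-E_0)$, equations (14) and (15) give

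$$|R_f(x+x',x)-R_f(x,x)|\le\int dw\,|\Delta_M(w-x')-\Delta_M(w)|\Big[\Lambda_3\Delta_M(w)(\Delta_M*f)(x+w)+\tfrac12\Lambda_3^2(\Delta_M^2*\Delta_M)(w)\Big].\tag{28}$$

The last term is controlled by the Cauchy–Schwarz inequality and $\|\Delta_M^2*\Delta_M\|_2\le B^{3/2}$.

Let $\rho\in\mathcal F$ be radial with $\int\rho=1$, and put $\rho_x=\rho(\cdot-x)$. Then $R_f(x,\rho_x)=S_2(0,\rho)-S_2^f(x,\rho_x)$. The first term is a bounded constant, independent of $f$ and $x$. For the second term and any $\tau>0$,

$$0\le S_2^f(x,\rho_x)-\frac{U_{f+\tau\rho_x}(x)-U_f(x)}\tau\le\tfrac12\tau S_3(x,\rho_x,\rho_x)\le K_\rho\tau.$$

Average (28) against $\rho(x')$, insert the result in (26), and pass to the limit along a further subsequence on which $S_2(0,\rho)$ converges. There is then a constant $c$, independent of $f$ and $x$, such that

$$\Big|(-\nabla^2+m^2)U_f+\frac\lambda2U_f^2-\frac\lambda{2\tau}\big[U_{f+\tau\rho_x}(x)-U_f(x)\big]+c-f\Big|\le\eta+e*C*f\tag{29}$$

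in the sense of distributions in $x$. The error terms are

$$\eta=K\omega+K_\rho\tau,\qquad e(w)=\tfrac12\lambda^2C(w)\int\rho(x')\,|C(w-x')-C(w)|\,dx',$$

where $\omega=\sup_{x'\in\mathrm{supp}\,\rho}\|C(\cdot-x')-C\|_2$. We have $\|e\|_1\le K\omega$, and $\omega\to0$ as the support of $\rho$ shrinks. The constant $K$ depends only on $D,m,\lambda$, and $K_\rho$ depends in addition on $\rho$.

### 5.3 Uniqueness

**Lemma 2.** *There is at most one continuous functional $U$ with $0\le U_f\le C*f$ that satisfies (29), with some constant $c$, for every $\rho$ and $\tau$.*

*Proof.* Let $U$ and $\tilde U$ be two solutions, and put $W=U-\tilde U$. Fix $\rho$ and $\tau$. Put $r=\lambda/(2\tau)$ and $q_f=\frac\lambda2(U_f+\tilde U_f)$, so that $0\le q_f\le\lambda C*f$. Define

$$\mathcal DF(f,x)=(-\nabla^2+m^2+q_f)F(f,x)-r\big[F(f+\tau\rho_x,x)-F(f,x)\big].$$

Then (29) gives

$$|\mathcal DW-c'|\le2(\eta+e*C*f),\qquad c'=\tilde c-c.\tag{30}$$

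Exchanging the two solutions if necessary, we may assume $c'\ge0$.

*A maximum principle.* Let $F$ be continuous, and bounded in $x$ for each $f$. Suppose that $F\le K(1+C*f)$ and $\mathcal DF\le0$. We claim that $F\le0$.

Let $C'\ge C$ be the continuum propagator of mass $m/2$, and put

$$\Psi_0=\lambda m^{-2}(C'*\rho)(0)+C'*f.$$

This function satisfies

$$r\Psi_0(f+\tau\rho_x,x)\le(r+\tfrac12m^2)\Psi_0(f,x),\qquad(-\nabla^2+m^2+r+q_f)\Psi_0\ge(r+\tfrac34m^2)\Psi_0.$$

Let $\nu=\sup F_+/\Psi_0$, which is finite. For each $f$ we have $(-\nabla^2+m^2+r+q_f)F\le\nu(r+\frac12m^2)\Psi_0$. The ordinary maximum principle for bounded functions on $\mathbb R^D$ gives

$$F\le\nu\,\frac{r+m^2/2}{r+3m^2/4}\,\Psi_0.$$

Hence $\nu=0$, which proves the claim.

*Comparison functions.* Put

$$A=\frac{2\eta+\lambda\|C\|_2^2\|e\|_1}{m^2},\qquad A'=m^2+\tfrac12\lambda^2\|C\|_2^2,$$

$$\Psi_1=A+2\,e*C*C*f,\qquad\Psi_2=1-\lambda\,C*C*f.$$

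Using $C*C\le\|C\|_2^2$ and $q_f\Psi_2\le\lambda C*f$, we find

$$\mathcal D\Psi_1\ge2(\eta+e*C*f),\qquad\mathcal D\Psi_2\le A'.$$

By (30), the maximum principle applies to $c'\Psi_2/A'-W-\Psi_1$. At $f=0$ we have $W=0$, and so $c'\le AA'$. The maximum principle also applies to $\pm W-\Psi_1-c'/m^2$. It gives

$$|W(f,x)|\le A+2m^{-4}\|e\|_1\|f\|_\infty+AA'/m^2.$$

Let $\tau\to0$ and then shrink the support of $\rho$. The right side tends to zero, so $W=0$. ∎

### 5.4 Proof of Theorem 3

By Lemma 2 all limit points coincide. Thus $U_f$ converges along the whole sequence, and its limit depends only on $D,m,\lambda$. The hypotheses of the lemma are invariant under Euclidean motions, and hence so is the limit.

For $k,f_1,\dots,f_n\in\mathcal F$ consider $(k,U_{s_1f_1+\dots+s_nf_n})$ as a function of $s\in[0,\infty)^n$. By monotonicity, the tree bound and Lemma 1, each of its derivatives is bounded uniformly in $h$ and $L$. Pointwise convergence therefore implies convergence of all derivatives. The mixed derivative at $s=0$ is $(-1)^{n-1}S_{n+1}(k,f_1,\dots,f_n)$. This proves convergence and (a).

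Statement (b) is the limit of the tree bound, because $\Lambda_3\to\lambda$ and $\Lambda_k\to0$ for $k\ge4$.

For (c), let $f\in\mathcal F$ be nonzero and put $\varphi(s)=(f,U_{sf})$ in the limit theory. By (16), $S_2\ge C-\frac12\lambda^2\|C\|_2^4$, which is positive near the diagonal. As $S_2\ge0$ everywhere, $\varphi'(0)=S_2(f,f)>0$.

The function $C*f$ has a positive lower bound on the support of $f$. The Cauchy–Schwarz inequality and (27) then give

$$\varphi(s)^2\le K_f\,(C*f,U_{sf}^2)\le K_f\,s.$$

Each $|\varphi^{(n)}(s)|$ with $n\ge1$ is nonincreasing, and $|\varphi^{(n)}(0)|=S_{n+1}(f,\dots,f)$. If this number vanished, $\varphi$ would be a polynomial. A polynomial that is $O(\sqrt s)$ is constant, which contradicts $\varphi'(0)>0$. ∎

### 5.5 Two ways to reach the limit

*Running coupling.* Impose $G_1=0$, as in [4]. By (19), $\lambda_h=\lambda$ for the choice

$$g=\frac{4\lambda\,\Gamma(1-\epsilon)}{\epsilon(1+\epsilon)(2+\epsilon)\,\Gamma\big(\frac{1-\epsilon}2\big)}\Big(\frac{\Delta_m(0)}2\Big)^{(1-\epsilon)/2}.$$

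In two dimensions this grows only as $[\ln(1/h)]^{(1-\epsilon)/2}$.

*Fixed coupling.* Keep any $g>0$ fixed. By (18), $\lambda_h$ decreases from $\infty$ to $0$ as $u$ increases, so the equation $\lambda_h=\lambda$ has exactly one solution. Write it as $u=-\sigma\zeta$. Then $\zeta\to\infty$, and Laplace's method gives

$$\lambda\sim\sqrt{2\pi}\,\kappa\,\sigma^{\epsilon-1}\zeta^{-\epsilon}e^{\zeta^2/2}.$$

Hence

$$G_1\sim i\sqrt{(1-\epsilon)\,\Delta_m(0)\ln\Delta_m(0)}.$$

In particular $|u|\le\sigma^{3/2}$ for small $h$, so Theorem 3 applies. The divergence of $G_1$ is removed by the shift $\phi\to\phi-G_1$, which does not affect any $G_n$ with $n\ge2$. The two counterterms already present in (1) therefore suffice for an interacting limit.

## 6. Conclusions

The vanishing of the higher Green's functions found in [4–6] is not an artefact of the $\epsilon$ expansion. In the scheme (17), at fixed $g$ and finite $G_1$, it holds nonperturbatively, at the rate given in Theorem 2.

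It can nevertheless be avoided. In two and three dimensions, a running coupling or a stronger linear counterterm produces a limit in which no $G_n$ with $n\ge2$ vanishes. This limit is the same for all $0<\epsilon<1$. The nonpolynomial divergences seen at one loop in [7] need no counterterms of their own, since the exact vertices $\Lambda_k$ with $k\ge4$ tend to zero.

We have not constructed an interacting limit for $D\ge4$, where the mass needs a further subtraction. The range $\epsilon>1$ is also untouched, since the representation (5) fails there. Finally, our results concern Euclidean Green's functions, and they do not establish a real spectrum or a positive inner product for the limiting theory.
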